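\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[authoryear]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\begin{document}
\title{Chains of Contributors in a Model of\\ Polarization on Social Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the model of Allmis and Merlino, users produce two kinds of content and pay to follow one another. Their main result states that an equilibrium exists, and that contributors link to each other only if there are exactly two of them. We extend the existence statement to every profile of tastes, and show that it fails with three kinds of content. The second statement is false, and we replace it. For a class of benefits that includes logarithms and concave powers, every equilibrium of a generic society containing the two extreme tastes is a chain: only the two outermost contributors may follow anyone, and each may follow only the contributor next to her. Every such pattern occurs. If any one of the hypotheses on benefits, extreme tastes and genericity is dropped, every acyclic directed graph appears among the contributors of some equilibrium.
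\end{abstract}

\bigskip

Those who produce content on social media also consume it. A creator who follows another can leave some topics to her and concentrate on the rest. The links among creators thus determine how one-sided the content reaching their audiences is, and a theory of online polarization has to say which patterns of links can last.

\citet{AM} address this question in a game with two local public goods, such as left- and right-leaning news. Each player has a taste in $[0,1]$, produces content, and pays for each player she follows. They assume that tastes are distinct and that the extreme tastes $0$ and $1$ are present. Their Proposition~1, on which the rest of their analysis builds, states that a Nash equilibrium exists and has one of two forms. In an \emph{independent} equilibrium, no player who is followed follows anyone. In a \emph{collaborative} equilibrium, exactly two players are followed, and they are linked.

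We first strengthen the existence result. The extreme players matter for it, because they have no use for each other's content and so give the construction a starting point. We show that an equilibrium exists for every profile of tastes, with or without extreme players or ties. The number of goods cannot be increased: with three goods, existence fails on an open set of parameters.

We then turn to the characterization. The two forms are not exhaustive. For a benefit function that Allmis and Merlino use in their own illustrations, there is a strict equilibrium in which a left-wing and a right-wing creator both follow a moderate one. This is an instance of a \emph{chain}, in which the inner contributors follow nobody and each of the two outer ones may follow her neighbor. Our main result is that all equilibria are chains under three conditions: the reciprocal of marginal benefit is concave, the extreme tastes are present, and the parameters are generic. Every chain pattern arises under these conditions, so the list of possible networks among contributors is exact.

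None of the three conditions can be omitted. Without the second or the third, every directed graph occurs among contributors, even with logarithmic benefits. Without the first, every acyclic directed graph occurs in a strict equilibrium. Among isoelastic benefits, the first condition is necessary as well as sufficient.

The model belongs to the literature on local public goods begun by \citet{BK}, whose description of best replies we use. Links are one-sided, as in \citet{BG}. With a single good, \citet{GG} obtain core--periphery networks, and \citet{KM} obtain nested split graphs when valuations differ. Our results show that with two goods a comparably simple structure depends on the curvature of benefits.

We also draw on three ideas from elsewhere. The existence proof uses the fact that digraphs with an interval structure have kernels \citep{Prisner,FHJ}. The example with three goods reproduces, through tastes, the odd cycle that prevents pure equilibria on fixed directed networks \citep[see][]{PP}. Our use of genericity is related to the observation of \citet{CI} that equilibrium conditions are overdetermined when players with different preferences contribute to the same goods.

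Section~\ref{sec:model} sets out the model. Section~\ref{sec:eq} gives the existence and characterization results, and Section~\ref{sec:limits} examines their hypotheses. Section~\ref{sec:disc} treats logarithmic benefits, additional goods and heterogeneous benefits, and Section~\ref{sec:concl} closes. The appendix contains the proofs.

\section{Model}\label{sec:model}

The players are $N=\{1,\dots,n\}$, with $n\geq3$ and types $0\le t_1\le\dots\le t_n\le1$. Player $i$ chooses a bundle $z_i=(x_i,y_i)\ge0$ and a set $S_i\subseteq N\setminus\{i\}$ of players to follow. Write $|z_i|=x_i+y_i$, $T_i=S_i\cup\{i\}$, and $z(S)=(x(S),y(S))=\sum_{j\in S}z_j$. Her payoff is
\[
U_i=t_if(x(T_i))+(1-t_i)f(y(T_i))-c|z_i|-k|S_i|,
\]
where $c,k>0$. The function $f$ is increasing, strictly concave and twice continuously differentiable on $(0,\infty)$, with $f'(0+)>c>f'(\infty)$. We set $f(0)=f(0+)$, which may be $-\infty$, and omit terms with weight zero. An equilibrium is a Nash equilibrium in pure strategies.

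Let $d(t)$ maximize $tf(u)-cu$ over $u\ge0$. This function is continuous and nondecreasing, and strictly increasing where positive. The \emph{isolation demand} of $i$ is $\hat z_i=(a_i,b_i)=(d(t_i),d(1-t_i))$. Define
\[
v(t,u)=\int_0^u\min\{c,tf'(u')\}\,du',\qquad \phi_i=v(t_i,\cdot),\qquad \psi_i=v(1-t_i,\cdot).
\]
We call $W_i(X,Y)=\phi_i(X)+\psi_i(Y)$ the \emph{value} of the bundle $(X,Y)$ to $i$.

\begin{lemma}\label{lem:br}
A profile is an equilibrium if and only if, for every $i$, the set $S_i$ maximizes the surplus $W_i(z(S))-k|S|$ over $S\subseteq N\setminus\{i\}$, and $z_i=(\hat z_i-z(S_i))^+$.
\end{lemma}

Thus a unit of content is worth $c$ as long as it replaces own production, and strictly less once the isolation demand is met.

A \emph{contributor} is a player whom someone follows. An equilibrium is \emph{strict} if every best reply is unique. It is \emph{robust} if it is strict and its network remains that of a strict equilibrium after any small change in $k$ and in the types that lie in $(0,1)$.

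\begin{definition}\label{def:chain}
List the contributors in order of type as $i_1,\dots,i_m$. An equilibrium is a \textbf{chain} if
\begin{enumerate}[(i)]
\item the only possible links between contributors are $i_1\to i_2$ and $i_m\to i_{m-1}$;
\item each player follows at most two contributors, and these are consecutive in the list if there are two.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:generic}
The parameters are \textbf{generic} if the types are distinct, the nonzero $a_i$ together with $k/c$ are linearly independent over $\mathbb Q$, and so are the nonzero $b_i$ together with $k/c$.
\end{definition}

Fix $f$ and $c$. There are countably many rational relations, and each holds on a null set because $d$ is strictly increasing where positive. Hence almost every choice of $k$ and of the types is generic. This remains true if $t_1=0$ and $t_n=1$ are held fixed.

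\section{Equilibrium characterization}\label{sec:eq}

Existence requires no assumption on types.

\begin{proposition}\label{prop:exist}
For every $f$, $c$, $k$ and every profile of types, there is an equilibrium that is a chain. If $t_1=0$ and $t_n=1$, it can be chosen with no links between contributors.
\end{proposition}

The players who would pay for a given isolation bundle form an interval of types. This lets us select producers who do not want each other's content but who serve everyone else. The difficulty is that a follower near the end of the spectrum may produce enough to attract the very producer she follows. We avoid this by restricting the candidates before the selection is made.

The next example shows that linked contributors need not come in a single pair.

\begin{example}\label{ex}
Let $f(u)=u^{0.15}/0.15$, $c=1$ and $k=0.508$. Up to scale, this is the function with which \citet{AM} illustrate their welfare results. Consider the following profile, in which each player produces the shortfall from her isolation demand. Numbers are rounded.
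\[
\begin{array}{l|ccccc}
\text{type}&0&0.04&0.5&0.96&1\\ \hline
\text{follows}&0.04&0.5&\text{nobody}&0.5&0.96\\
x_i&0&0&0.4424&0.5107&0.4893\\
y_i&0.4893&0.5107&0.4424&0&0
\end{array}
\]
The extreme players produce less than $k$, so nobody wants to follow them. The values of the other three bundles are as follows, the remaining rows being symmetric.
\[
\begin{array}{l|ccc}
\text{bundle of type}&0.04&0.5&0.96\\ \hline
\text{value to type }0.5&0.5066&-&0.5066\\
\text{value to type }0.96&0.1127&0.5500&-\\
\text{value to type }1&0&0.4424&0.5107
\end{array}
\]
Exactly the prescribed links have value above $k$, so the profile is a strict equilibrium. It is robust because its network is acyclic (see the appendix). It has three linked contributors, contrary to Proposition~1 of \citet{AM}.
\end{example}

To describe all equilibria, we restrict the curvature of benefits.

\begin{assumption}\label{ass}
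The function $1/f'$ is concave.
\end{assumption}

This holds for $\ln u$, for $\ln(1+u)$, and for $u^\alpha$ with $0<\alpha<1$. It implies that no type demands more content in total than the extreme types do.

\begin{proposition}\label{prop:char}
Suppose that Assumption~\ref{ass} holds, that $t_1=0$ and $t_n=1$, and that the parameters are generic. Then every equilibrium is a chain.

Conversely, take any $m\ge2$ and any subset of $\{i_1\to i_2,\ i_m\to i_{m-1}\}$. Some game satisfying these hypotheses has a robust equilibrium with $m$ contributors and exactly these links between them.
\end{proposition}

The main task is to exclude a contributor who follows someone and still produces both goods. We show that she can exist only if the demand of an extreme player is split among several large producers. Since these have different tastes, they must follow different smaller producers. Under Assumption~\ref{ass}, a bundle attractive to such a partisan is also attractive to more moderate players, and this leads to a profitable deviation.

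\section{The Limits of the Characterization}\label{sec:limits}

One might hope that weakening the hypotheses adds only a few architectures to the list. The next result rules this out. Say that an equilibrium \emph{contains} a directed graph $\Gamma$ if $\Gamma$ is the subgraph induced on some set of contributors.

\begin{proposition}\label{prop:univ}
Let $\Gamma$ be a finite directed graph without loops.
\begin{enumerate}[(i)]
\item \emph{Without extreme types.} For $f=\ln$, there is a nonempty open set of types in $(0,1)$ and linking costs on which some equilibrium contains $\Gamma$.
\item \emph{Without genericity.} For $f=\ln$, there are distinct types, including $0$ and $1$, and a linking cost for which some equilibrium contains $\Gamma$.
\item \emph{Without Assumption~\ref{ass}.} If $\Gamma$ is acyclic, some game with distinct types, including $0$ and $1$, has a robust equilibrium containing $\Gamma$. The function $f'(u)-1/u$ can be taken smooth, compactly supported in $(0,\infty)$ and arbitrarily small in $C^2$, with $f'''>0$.
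\end{enumerate}
\end{proposition}

In these equilibria each contributor produces barely enough to justify a link. A follower then cannot afford content beyond her demand, and she looks for a combination of bundles that fits it. Different tastes are fitted by different combinations.

Within the isoelastic family we can locate the boundary exactly.

\begin{proposition}\label{prop:iso}
Let $f'(u)=u^{-\sigma}$ with $\sigma>0$. All equilibria of all generic societies with $t_1=0$ and $t_n=1$ are chains if and only if $\sigma\le1$.
\end{proposition}

In the terminology of \citet{AM}, $\sigma\le1$ says that \emph{zeal} is nonnegative, that is, $d(1)\ge2d(1/2)$.

\section{Discussion}\label{sec:disc}

\textbf{Logarithmic benefits.} In the leading example of \citet{AM}, their two forms are generically the only ones.

\begin{corollary}\label{cor:log}
Let $f=\ln$, $t_1=0$ and $t_n=1$, and let the parameters be generic. If two contributors are linked in equilibrium, they are the only contributors and every other player follows at least one of them. If there are three or more contributors, nobody follows more than one player.
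\end{corollary}

By Proposition~\ref{prop:univ}, genericity and the extreme types are both needed here.

\bigskip
\noindent\textbf{More than two goods.} With more goods, a type is a vector of nonnegative weights that sum to one, and benefits are the corresponding weighted sum of values of $f$. \citet{AM} suggest in a footnote that equilibria remain similar. In fact they may not exist.

\begin{proposition}\label{prop:three}
Suppose that there are at least three goods and that $f'(0+)>3c$. There is a nonempty open set of three-player type profiles and linking costs with no equilibrium. For $f=\ln$, there is still none after adding, for each good, a player who values only that good.
\end{proposition}

\noindent\textbf{Heterogeneous benefits.} The existence of a chain equilibrium depends only on the ordering of tastes. Let the benefit of player $i$ be $F_i(x(T_i))+G_i(y(T_i))$, where $F_i$ and $G_i$ are differentiable, increasing and strictly concave, and isolation demands are finite. If $F_1'\le\dots\le F_n'$ and $G_1'\ge\dots\ge G_n'$, the proof applies unchanged.

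\section{Conclusions}\label{sec:concl}

With two kinds of content, a chain equilibrium always exists. Under Assumption~\ref{ass}, a generic society containing the extreme tastes has no other kind of equilibrium. Chains allow a division of labor that the earlier classification excludes: partisan creators on both sides rely on moderate ones, and themselves publish only one-sided content.

Two questions remain open. Outside the isoelastic family, we have not determined all the benefit functions for which generic equilibria are chains. We also have not examined how the additional equilibria affect the welfare and polarization results of \citet{AM}.

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A-\arabic{lemma}}
\renewcommand{\theequation}{A-\arabic{equation}}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:br}]
A player who receives $X$ units of good $x$ optimally produces $(a_i-X)^+$, as in \citet{BK}. Her optimized payoff has derivative $\min\{c,t_if'(X)\}$ in $X$, and similarly for $y$. So her payoff from following $S$ is her payoff in isolation plus $W_i(z(S))-k|S|$.
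\end{proof}

By a choice of units we set $c=1$ throughout, and $k=1$ unless another linking cost is specified. We use the following consequences of Lemma~\ref{lem:br}, and their counterparts for $y$.
\begin{enumerate}[(P1)]
\item By concavity, a link from $i$ to $j$ adds at most $W_i(z_j)\le|z_j|$ to the value $i$ receives. So every contributor has $|z_j|\ge k$.
\item If $x_i>0$, then $x(T_i)=a_i$. A new link from $i$ to $j$ adds at least $\min\{x_i,x_j\}+\min\{y_i,y_j\}$. So any two players who each produce more than $k$ of good $x$ follow each other.
\item If $t<t'$, then $v(t,u)\le v(t',u)$, strictly if $u>d(t)$. If $t>0$, then $v(t,\cdot)$ is strictly increasing.
\end{enumerate}

For $J\subseteq N$, let $Q_J$ be the matrix $(\mathbf 1[j\in T_i])_{i,j\in J}$. Each player compares finitely many sets. A strict equilibrium is therefore robust if the equations $z_i=(\hat z_i-z(S_i))^+$ have a nearby solution for nearby types. This is so if the network is acyclic, by solving recursively. It is also so if some set $J$ contains all contributors, its members produce both goods, and $Q_J$ is nonsingular.

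\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Draw an arc from $i$ to $j\ne i$ if $W_i(\hat z_j)>1$. For $i>j$, the value $W_i(\hat z_j)=a_j+\psi_i(b_j)$ is nonincreasing in $i$, and symmetrically for $i<j$. Hence:
\begin{equation}\label{eq:between}
\text{if $l$ has an arc to $j$, so does every player strictly between $j$ and $l$.}
\end{equation}
A \emph{kernel} of $V\subseteq N$ is a set $K\subseteq V$ with no arcs inside it, such that each member of $V\setminus K$ has an arc into $K$. Every $V$ has a kernel. This is known \citep{Prisner,FHJ}, and here it follows by a short induction. Let $i=\max V$, let $I$ consist of $i$ and the members of $V$ with an arc to $i$, and let $K'$ be a kernel of $V\setminus I$. By \eqref{eq:between}, $I$ is a final segment of $V$. If $i$ has no arc into $K'$, then $K'\cup\{i\}$ is a kernel of $V$. Otherwise, by \eqref{eq:between}, every member of $I$ has an arc into $K'$, so $K'$ is a kernel of $V$.

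We now construct a set $P\supseteq\{1,n\}$ and strategies for its members with three properties. Here $i^-<i<i^+$ are the members of $P$ nearest to $i\notin P$.
\begin{enumerate}[(a)]
\item Each member of $P$ plays a best reply when links are restricted to $P$.
\item Each $i\notin P$ values at least one of $z_{i^-},z_{i^+}$ above $1$, and values no other bundle of $P$ above $1$.
\item $z_{i^-}+z_{i^+}\ge\hat z_i$ for each $i\notin P$.
\end{enumerate}
Let $R=\{i:\phi_i(a_n)>1\}$ and $L=\{i:\psi_i(b_1)>1\}$. These are a final and an initial segment of $N$.

\textbf{Case 1: $1\in R$ and $n\in L$.} Let $P=\{1,n\}$. The two players follow each other, with $z_1=(0,b_1)$ and $z_n=(a_n,0)$. Since $R=L=N$, (a)--(c) hold.

\textbf{Case 2: $1\in R$ and $n\notin L$.} Let $P=\{1,n\}$. Player $n$ follows nobody and produces $\hat z_n$. Player $1$ follows $n$ and produces $(0,b_1-b_n)$. Since $R=N$ and $\psi_n(b_1-b_n)\le1$, (a)--(c) hold. The case $1\notin R$, $n\in L$ is symmetric.

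\textbf{Case 3: $1\notin R$ and $n\notin L$.} Let $K$ be a kernel of $V=\{1,n\}\cup(N\setminus(L\cup R))$, and let $P=K\cup\{1,n\}$. Members of $K$ follow nobody and produce their isolation demands. By \eqref{eq:between}, an arc into $K$ can only go to the nearest member of $K$ on either side.

If $n\notin K$, she therefore has an arc to $h=\max K$. Let her follow $h$ and produce $(a_n-a_h,0)$. By the choice of $V$ we have $h\notin R$, so no player $i\le h$ values $z_n$ above $1$. Treat player $1$ symmetrically if $1\notin K$. This gives (a), (c) and the second half of (b).

For the first half of (b), we check that every $i\notin P$ has an arc into $K$. This is clear if $i\in V$. If $i\in R$ and $n\in K$, she has an arc to $n$. If $i\in R$ and $n\notin K$, then $h<i<n$, and she has an arc to $h$ by \eqref{eq:between}. The case $i\in L$ is symmetric.

To finish, let each $i\notin P$ follow a best subset of $\{i^-,i^+\}$ and produce her shortfall. By (b), this subset is nonempty and optimal among subsets of $P$. If she follows both players, she produces nothing, by (c). If she follows one, her bundle is bounded coordinatewise by that of the other. Then $|z_i|\le1$, since otherwise she would add the second link by (P2). So nobody gains from a link outside $P$, and the profile is an equilibrium. It is a chain by construction.

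If $t_1=0$ and $t_n=1$, then $\phi_1=\psi_n=0$ and Case 3 applies. An arc from $n$ to $h$ would give $a_h>1$ and hence $h\in R$. So $n\in K$, and likewise $1\in K$.
\end{proof}

We prepare the proof of Proposition~\ref{prop:char} with three lemmas. A contributor is a \emph{source} if she follows nobody. A contributor who follows someone is an \emph{$x$-specialist} or a \emph{$y$-specialist} if she produces only that good, and a \emph{mixer} if she produces both.

\begin{lemma}\label{lem:gen}
Take an equilibrium with generic parameters. If $J$ is the set of players, or the set of contributors, who produce good $x$, then $Q_J$ is nonsingular. The positive $x_i$ are distinct and differ from $1$. The same holds for $y$.
\end{lemma}
\begin{proof}
By (P2), $Q_J(x_i)_{i\in J}=(a_i)_{i\in J}$. A singular $Q_J$ would have a nonzero rational left null vector, giving a rational relation among positive $a_i$. So $Q_J$ is invertible over $\mathbb Q$. It follows that the positive $x_i$ together with $1$ are rationally independent.
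\end{proof}

\begin{lemma}\label{lem:chain}
With generic parameters, an equilibrium without mixers is a chain.
\end{lemma}
\begin{proof}
Every $x$-specialist has $x_j>1$, by (P1) and Lemma~\ref{lem:gen}. So the $x$-specialists all follow each other. Two of them would have equal columns in $Q_J$, where $J$ is the set of contributors who produce $x$. Hence there is at most one specialist in each good. If there is no source, there are at most two contributors and we are done.

Suppose there is a source. If $j$ is an $x$-specialist and $h$ is any source, then $\phi_h(x_j)\le1<x_j$, so $a_h<x_j\le a_j$. Thus $j$ lies above all sources. By (P3), a player below $h$ values $z_j$ strictly below $1$, so the followers of $j$ also lie above all sources. The symmetric statements hold for a $y$-specialist.

Next, no player $l$ follows a source $h$ when another source $i$ lies between them. Say $h<i<l$. Such a link would give
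\[
1\le a_h+\psi_l(b_h)\le a_h+\psi_i(b_h)\le1 .
\]
If $b_h>0$, the middle inequality is strict by (P3). If $b_h=0$, then $a_h=1$, contrary to genericity.

So a player between two consecutive sources can follow only those two. A player above all sources can follow only the highest source and the $x$-specialist, and symmetrically for a player below all sources. The equilibrium is a chain.
\end{proof}

Under Assumption~\ref{ass}, put $w=1/f'$ and $M=d(1)$. Then $w$ is positive, increasing and concave, so $w(u)/u$ is nonincreasing. Also $w(d(t))=t$ whenever $d(t)>0$. Since $w(tM)\ge t$ for $0<t\le1$, we have $d(t)\le tM$, and so
\begin{equation}\label{eq:total}
a_i+b_i\le M .
\end{equation}
Suppose $x_i>0$. Beyond her demand, the marginal value of $x$ to $i$ is $w(a_i)/w(a_i+u)\ge a_i/(a_i+u)$. So for $\Delta\geq0$, an additional $x_i+\Delta$ units of $x$ are worth at least
\begin{equation}\label{eq:over}
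x_i+a_i\ln\Big(1+\frac{\Delta}{a_i}\Big)\ \ge\ x_i+\frac{2a_i\Delta}{2a_i+\Delta}\ =\ x_i+\Delta-\frac{\Delta^2}{2a_i+\Delta}
\end{equation}
to her. The same holds for $y$. Let $H_x=\{i:x_i>1\}$, $H_y=\{i:y_i>1\}$, $p=|H_x|$ and $q=|H_y|$.

\begin{lemma}\label{lem:mix}
Under the hypotheses of Proposition~\ref{prop:char}, $x(H_x)>M-1$ and $y(H_y)>M-1$. Every mixer $i$ satisfies $i\notin H_x\cup H_y$ and $|T_i|\le\max\{p,q\}$.
\end{lemma}
\begin{proof}
The player of type $1$ consumes at least $M$ of good $x$. By Lemma~\ref{lem:gen}, she follows only members of $H_x$, and she produces less than $1$ unless she belongs to $H_x$. This gives the first inequality, and the second is symmetric.

If $i\in H_x$ produces both goods, then $H_x\subseteq T_i$ and
\[
M\ge a_i+b_i=|z(T_i)|>M-1+|T_i\setminus H_x| ,
\]
so $T_i=H_x$. Suppose such an $i$ is a mixer, and take $j\in H_x\setminus\{i\}$. Then $a_j=x(T_j)\ge x(H_x)=a_i$, and the inequality is strict because types are distinct. So $t_j>t_i$ and $j$ follows some $h\notin H_x$. In particular $T_j\neq H_x$, so $y_j=0$. We have $x_h<1<x_i$ and $y_h>0$. Even without $h$, player $j$ receives at least $y(H_x)=b_i$ of good $y$. Therefore
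\[
1\le x_h+\psi_j(b_i+y_h)-\psi_j(b_i)<x_h+\psi_i(b_i+y_h)-\psi_i(b_i).
\]
A link from $i$ to $h$ would add at least the right-hand side, a contradiction. So no mixer is in $H_x$ or, by symmetry, in $H_y$.

Now suppose that a mixer $i$ has $r=|T_i|>\max\{p,q\}$. Put $D=a_i+b_i=|z(T_i)|$, so that $M\ge D\ge r\ge2$. Her surplus is $D-|z_i|-(r-1)\le D-r$. Let $\omega=(D-1)/(r-1)$. We have $x(H_x)>(r-1)\omega$ and $p\le r-1$. So for $1\le\nu\le r-1$, the $\min\{\nu,p\}$ largest producers of $x$ supply more than $\nu\omega$ of it. The same holds for $y$. Let $\nu\in\{0,\dots,r-1\}$ be least with $\nu\omega\ge a_i-1$.

If $\nu\omega\le a_i$, put $\nu'=r-1-\nu$. Then $\nu'\omega=D-1-\nu\omega\le b_i$. With at most $\nu+\nu'=r-1$ links, $i$ obtains a value above $(\nu+\nu')\omega=D-1$.

If $\nu\omega>a_i$, then $\nu\ge1$, and we put $\nu'=r-\nu$. Then $\nu'\omega=D-1-(\nu-1)\omega>b_i$. With at most $r$ links, $i$ obtains a value above $D$.

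In both cases her surplus would exceed $D-r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
By Lemma~\ref{lem:chain}, it suffices to exclude mixers. Suppose there is one, so that $\max\{p,q\}\ge2$ by Lemma~\ref{lem:mix}. By symmetry, assume $p\ge q$ and, if $p=q$, assume $\max_iy_i\ge\max_ix_i$. The members of $H_x$ follow each other and are not mixers, so they produce only $x$. List them as $j_1,\dots,j_p$ in strictly decreasing order of production.

Steps 1 and 2 find two contributors $g$ and $h$ who produce both goods. Steps 3 and 4 bound the amount by which $|z_h|$ exceeds the linking cost. Step 5 shows that this bound cannot hold.

\medskip
\textbf{Step 1: The player $g$.} Call a mixer \emph{anchored} if she follows $j_{p-1}$. A mixer who follows a member of $H_x$ follows all larger ones, since otherwise she would exchange a link. By Lemma~\ref{lem:mix}, an anchored mixer therefore follows exactly $j_1,\dots,j_{p-1}$.

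By Lemma~\ref{lem:gen}, the columns of $j_{p-1}$ and $j_p$ differ in the matrix of contributors who produce $x$. So for some such contributor $g$, the set $T_g$ contains exactly one of the two. Then $g\notin H_x$, so $x_g<1\le|z_g|$. Thus $g$ is a mixer, and she is anchored. Like every anchored mixer, she receives no $y$ and satisfies
\begin{equation}\label{eq:g}
b_g=y_g<1,\qquad p-1<a_g=x(H_x)-x_{j_p}+x_g<x(H_x)-1+x_g .
\end{equation}

\textbf{Step 2: The player $h$.} Let $E$ be the set of players outside $H_x$ who are followed by a member of $H_x$. If $j\in H_x$ follows $h\in E$, then $a_j\ge x(H_x)+x_h$. With \eqref{eq:total}, Lemma~\ref{lem:mix} and (P1), this gives
\begin{equation}\label{eq:jh}
b_j\le M-a_j<1-x_h\le\psi_j(y_h)<y_h .
\end{equation}
The last inequality is strict because its weak form already gives $y_h>b_j$. By (P3), $x_h+\psi_i(y_h)>1$ whenever $t_i<t_j$. Hence:
\begin{equation}\label{eq:noy}
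\text{every $i\ne h$ with $t_i<t_j$ and $x_i\ge x_h$ receives some of good $y$.}
\end{equation}
Otherwise she would gain by adding a link to $h$.

Take $j,j'\in H_x$ with $t_{j'}<t_j$. Since $x(T_{j'})<x(T_j)$, player $j$ follows a member of $E$ whom $j'$ does not follow. By \eqref{eq:noy}, $j'$ follows another member of $E$. So $|E|\ge2$. By \eqref{eq:g}, an anchored mixer has a lower type than all members of $H_x$. By \eqref{eq:noy}, she produces less $x$ than every member of $E$ other than herself.

From now on, let $h$ maximize $x_h$ over $E$, and let $j\in H_x$ follow $h$. Since $|E|\ge2$, player $h$ is not an anchored mixer. So $h\ne g$ and $x_h>x_g>0$. As $h$ is a contributor who produces both goods, she does not follow $j_{p-1}$. Moreover $y_h<y_g$, since otherwise a link from $g$ to $h$ would add more than $|z_g|\ge1$. Define
\[
\delta=1-x_h,\quad \gamma=1-x_g,\quad \eta=1-y_g,\quad e=|z_h|-1,\quad \kappa=\frac e\delta,\quad s=\frac{\gamma+\eta}{1-\eta}.
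\]
All of these are positive. We have $\delta<\gamma$, $\gamma+\eta\le1$ and $y_h=(1+\kappa)\delta$. By \eqref{eq:g},
\begin{equation}\label{eq:gap}
a_j-a_g>1+\gamma-\delta>1 .
\end{equation}

\textbf{Step 3: Incentives of $g$, $h$ and $j$.} Player $g$ can replace $j_{p-1}$ by $h$ without exceeding either demand. Hence $x_{j_{p-1}}\ge1+e$. Let $l$ be the largest producer of $y$. If $q=p$, then $y_l\ge x_{j_1}\ge1+e$. If $q<p$, then
\[
y(H_y)>M-1\ge x(H_x)+x_h-1>(p-1)(1+e)+1-\delta,
\]
and so
\begin{equation}\label{eq:yl}
y_l>1+e+\frac{1-\delta}{p-1}.
\end{equation}
In both cases $y_l\geq1+e$.

None of the links $h\to j_{p-1}$, $g\to l$ and $g\to h$ is formed, so each would add at most $1$. Apply \eqref{eq:over} to the first with $\Delta=\delta+e$ and $a_h\ge1-\delta$. Apply it to the second with $\Delta=\eta+e$ and $b_g=1-\eta$. Apply it to the third with $\Delta=\gamma-\delta$ and $a_g>p-1$, noting that $g$ values $y_h$ in full. After rearranging,
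\begin{equation}\label{eq:three}
e(2-3\delta)\le\delta^2,\qquad e(2-3\eta)\le\eta^2,\qquad 2(p-1)e\le(\gamma-\delta)^2 .
\end{equation}

We turn to $j$. By \eqref{eq:jh}, $\psi_j(y_h)\ge\delta$, so $t_j<1$ and $0<M-a_j<\delta$. Put $\tau=(1-t_j)/\delta$. Since $w$ is concave and $w(M)=1$,
\begin{equation}\label{eq:chord}
1-w(a)\ge(1-t_j)\frac{M-a}{M-a_j}\qquad\text{for }0<a<a_j .
\end{equation}
By \eqref{eq:gap}, the fraction at $a=a_g$ exceeds $1+(1+\gamma-\delta)/\delta$. Hence $1-t_g\ge(1+\gamma)\tau$.

For $0<u\le y_g$ we have $w(u)\ge uw(y_g)/y_g=u(1-t_g)/y_g$. So $(1-t_j)/w(u)\le\beta/u$, where $\beta=\delta y_g/(1+\gamma)=\delta/(1+s)$. As $\beta<y_h<y_g$, it follows that
\[
\delta\le\psi_j(y_h)\le\beta\big(1+\ln(y_h/\beta)\big),\qquad\text{so}\qquad 1+\kappa\ge\frac{\exp(s)}{1+s}.
\]
The Taylor polynomial of $\exp(s)$ of degree four equals $(1+s)(1+s^2/3)+s^2(s-2)^2/24$. Therefore
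\begin{equation}\label{eq:ks}
\kappa\ge s^2/3 .
\end{equation}
Finally, $w(u/\delta)\le w(u)/\delta$ gives
\begin{equation}\label{eq:scale}
v(\tau,1+\kappa)=\frac1\delta\int_0^{y_h}\min\Big\{1,\frac{\tau}{w(u/\delta)}\Big\}\,du\ \ge\ \frac{\psi_j(y_h)}{\delta}\ \ge\ 1 .
\end{equation}

\textbf{Step 4: An upper bound on $\kappa$.} By \eqref{eq:three}, both $\delta$ and $\eta$ are at least $\min\{1/3,\sqrt e\}$, and $\gamma\ge\delta+\sqrt{2(p-1)e}$. If $e>1/9$, this contradicts $\gamma+\eta\le1$. So $e\le1/9$, and
\[
s\ge\gamma+\eta\ge\big(2+\sqrt{2(p-1)}\big)\sqrt e .
\]
Substituting in \eqref{eq:ks} and dividing by $e$ gives $1/\delta\ge(2+\sqrt{2(p-1)})^2/3$. The first inequality in \eqref{eq:three} says that $1/\kappa\ge2/\delta-3$. Hence
\begin{equation}\label{eq:kappa}
\frac1\kappa\ \ge\ \frac{4(p-1)+8\sqrt{2(p-1)}-1}{3}\ >\ \max\{p-1,\ 4.7\}.
\end{equation}

\textbf{Step 5: The contradiction.}

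\emph{Case $q<p$.} Player $g$ receives no $y$ and does not follow $l$, so $\psi_g(y_l)\le1$. Since $1-t_g\ge\tau$, \eqref{eq:scale} gives $y_l\le1+\kappa$. With \eqref{eq:yl} and $e=\kappa\delta$, we get $\kappa(1-\delta)>(1-\delta)/(p-1)$. This contradicts \eqref{eq:kappa}.

\emph{Case $q=p$.} Steps 1 and 2 now apply with the goods exchanged. They give a mixer $g'\ne g$ who follows $l$, receives no $x$, and, by the counterpart of \eqref{eq:gap}, has $M-b_{g'}>1$. Taking $a=b_{g'}$ in \eqref{eq:chord} gives $t_{g'}\ge\tau$. By \eqref{eq:scale} and concavity, $\phi_{g'}(x_g)\ge x_g/(1+\kappa)$. Since $g'$ does not gain by replacing $l$ with $g$,
\[
\Delta:=y_l-y_g\ \ge\ \frac{x_g}{1+\kappa}\ >\ \tfrac45x_g .
\]
By \eqref{eq:ks} and \eqref{eq:kappa}, $s^2<3/4.7<16/25$. So $\gamma+\frac95\eta<\frac45$, and in particular $\eta<\frac49$. It follows that $y_g>\frac54\eta$ and $x_g>\frac15+\frac95\eta>\frac94\eta$, whence $\Delta>\frac95\eta$. By \eqref{eq:over}, a link from $g$ to $l$ adds at least
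\[
y_g+\Big(\frac1\Delta+\frac1{2y_g}\Big)^{-1}>1-\eta+\frac{\eta}{\frac59+\frac25}=1+\frac{2\eta}{43}>1 .
\]
This contradiction proves that every equilibrium is a chain.

\medskip
\textbf{The converse.} It suffices to construct robust equilibria, since generic parameters are dense.

For $m=2$ with links, we use configurations from the illustrations of \citet{AM}, with $f=\ln$ and $k=0.4$. With types $0,0.35,0.65,1$, the inner players follow each other and produce $(0,0.65)$ and $(0.65,0)$. Each link has value about $0.567$. With types $0,0.15,0.85,1$, type $0.85$ is a source, and type $0.15$ follows her and produces $(0,0.7)$. This link has value about $0.560$, and its reverse about $0.381$. In both cases each extreme player follows her neighbor and produces less than $k$. These equilibria are strict, and the bundles vary continuously with the types. Reflection gives the other single link. Example~\ref{ex} covers $m=3$ with both links.

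For the remaining cases, let $w=1/f'$ be smooth, concave and strictly increasing, with $w(u)=u$ on $(0,0.99]$ and $w(2)=1$. Let $k=1-\epsilon$, where $0<2\epsilon<\delta<0.01$; we choose $\delta$ small and then $\epsilon$ small. The right-hand group of players consists of type $1$ and one of the following.
\begin{enumerate}[(A)]
\item A source $h$ with $a_h=1+2\epsilon$, followed by type $1$.
\item A source $h$ with $a_h=1-\delta$, and a player $j$ with $a_j=2-\delta+2\epsilon$. Player $j$ follows $h$, produces $(1+2\epsilon,0)$, and is followed by type $1$.
\end{enumerate}
In both cases type $1$ produces $1-2\epsilon<k$. Consider (B) at $\epsilon=0$. We have $b_h>1-w(1)>0$, while $b_j=1-w(2-\delta)\sim w'(2)\delta$ as $\delta\to0$. So $\psi_j(b_h)=b_j(1+\ln(b_h/b_j))>\delta$ for small $\delta$, and $j$ values $z_h$ above $1$. Player $h$ values $z_j$ below $1$, and type $1$ values $z_h$ below $1$. The prescribed links are therefore strictly optimal within the group for small $\epsilon$.

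The left-hand group is a mirror image of (A) or (B). The middle group consists of any number of sources with distinct types in $(0.49,0.51)$. Their bundles have size $1$, and they value each other's bundles below $k$ when $\epsilon$ is small. Give each of them one follower of a sufficiently close type.

Since $v(0.51,1.01)<0.87$ and $v(0.01,1.01)<0.08$, every player values every bundle of another group below $0.9$. The profile is thus a strict equilibrium with an acyclic network, so it is robust. This gives no link for every $m\ge2$, either single link for every $m\ge3$, and both links for every $m\ge4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:univ}]
Add to $\Gamma$ a vertex with an arc to every other vertex. This preserves acyclicity and ensures that the original vertices will be contributors. Let $r\ge4$ exceed the number of vertices. All constructions use a \emph{pool} of players $1,\dots,r+1$, where $T_i$ is the pool without $i-1$, and $0$ is read as $r+1$. The matrix of the pool is the all-ones matrix minus a permutation matrix, so it is nonsingular. In this proof, players are not indexed by type.

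\medskip
\textbf{Part (i).} For each vertex $i$ of $\Gamma$, with set of out-neighbors $O_i$, introduce players $i$ and $i'$. Let $T_i$ consist of $\{i,i'\}\cup O_i$, and $T_{i'}$ of $\{i'\}\cup O_i$, each padded to size $r$ with pool players. A null vector of $Q_N$ vanishes on the pool. It then vanishes at each $i$, by subtracting the two rows, and so at each $i'$. Thus $Q_N$ is nonsingular.

Choose $x_i\in(0,1/r)$ for all players so that these numbers and $1$ are rationally independent. Put $y_i=1/r-x_i$ and $t_i=x(T_i)$. Since $d(t)=t$, we have $z(T_i)=\hat z_i$. A set $S\not\ni i$ with $|S|\ge r$ has $|z(S)|\ge1$ and $z(S)\ne\hat z_i$, so it exceeds one of the demands of $i$. Its surplus is therefore negative at $k=1/r$. It remains negative for all nearby $(x,k)$, with $y$ and $t$ defined as before. For $k<1/r$, a set with $|S|\le r-1$ has surplus at most $(r-1)(1/r-k)$, and $S_i$ attains this bound. So the profile is an equilibrium for an open set of $(x,k)$. Since $t=Q_Nx$, this gives an open set of $(t,k)$.

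\medskip
\textbf{Part (ii).} Take the profile of part (i) with $k=1/r$. Add $r-1$ players who produce $(k,0)$ and follow distinct sets of $r-1$ pool players. Add $r-1$ players who produce $(0,k)$ and do likewise. Give each new player the type $x(T_i)$. All types are distinct, by rational independence.

Finally, let type $1$ follow the first new group and produce $(k,0)$, and let type $0$ follow the second and produce $(0,k)$. Each player consumes exactly her isolation demand and has zero surplus. Every bundle has size $k$, so no set of links has positive surplus.

\medskip
\textbf{Part (iii).} Let $c=k=1$. List the pool first, and then the vertices of $\Gamma$, ordered so that arcs point to earlier players. For a vertex $i$, let $T_i$ be $\{i\}\cup O_i$, padded to size $r$ with pool players. If $o$ players have been listed, append $o+1,\dots,o+2r-1$, and let $H$ consist of the last $r-1$ of them. Put
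\[
T_{o+\nu}=\{o+\nu,\dots,o+\nu+r-1\}\quad(1\le\nu\le r),\qquad
T_{o+r+\nu}=H\cup\{o+\nu\}\quad(1\le\nu<r).
\]
For every $i$, the elements of $T_i$ that are at least $i$ form an interval of integers. The sets $T_i\setminus H$ are nonempty and distinct.

The matrix of these sets is nonsingular. Indeed, a null vector vanishes on the pool, and then on the vertices of $\Gamma$ in order. The rows $H\cup\{o+\nu\}$, for $1\le\nu\le r$, make its entries at $o+1,\dots,o+r$ equal. The row $T_{o+1}$ makes them zero. The rows $T_{o+2},\dots,T_{o+r}$ then make it zero on $H$.

Let $z_i^0=(1-3^{-i},3^{-i})$ for $i\notin H$, and $z_i^0=(1,0)$ for $i\in H$. For small $\epsilon\ge0$, put
\[
z_i^\epsilon=z_i^0+\epsilon3^{-i}(1,1),\qquad (a_i^\epsilon,b_i^\epsilon)=z^\epsilon(T_i),\qquad t_i=1-b_i^\epsilon/r .
\]
The numbers $b_i^0$ are distinct and lie in $(0,1/2)$, and $a_i^0=r-b_i^0$.

Let $f_0'(u)=r/u-\chi(u)$, where $\chi\ge0$ is a small smooth bump supported in $(\max_ia_i^0,r+1)$ with $\chi(r)>0$. Then $M=d(1)$ lies in $(\max_ia_i^0,r)$, and $t_if_0'(a_i^\epsilon)=1+O(\epsilon)$. Fix smooth bumps around the points $a_i^0$, with disjoint supports in $(r-1,M)$. Adding $O(\epsilon)$ multiples of them to $f_0'$ gives a function $f'$ with $t_if'(a_i^\epsilon)=1$ for all $i$. It is admissible, with $f'''>0$, when $\chi$ and $\epsilon$ are small. Under $f$, player $i$ has isolation demand $(a_i^\epsilon,b_i^\epsilon)$.

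Add a mirror copy of all these players, with types $1-t_i$ and the goods exchanged. Add type $1$, who follows $H$, and type $0$, who follows the mirror copy of $H$. For small $\epsilon>0$, these two produce $M-x^\epsilon(H)\in(0,1)$, so following them is strictly unprofitable. Their own links are strictly optimal: the members of $H$ produce more than $1$ of good $x$ and all others produce less, and symmetrically for $y$.

It remains to check an original player $i$. If $z^0(S)\not\le(a_i^0,b_i^0)$, then $S$ has negative surplus at $\epsilon=0$, and hence for small $\epsilon$. This excludes every set containing a mirror player. Any other $S$ has surplus at most $2\epsilon\sum_{j\in S}3^{-j}$, with equality for $S_i$. Suppose that $S\ne S_i$ and that its sum is at least as large. Then the first index $j$ at which the two sets differ belongs to $S$.
\begin{itemize}
\item If $j<i$, then $j\notin H$, since otherwise $i\in H$ and $j\in S_i$. As $3^{-j}>\sum_{l>j}3^{-l}$, we get $y^0(S)>b_i^0$.
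\item If $j>i$, then $j>\max T_i$ by the interval property. So $i\notin H$, $x_j^0>x_i^0$ and $S\supseteq S_i\cup\{j\}$. Hence $x^0(S)>a_i^0$.
\end{itemize}
Both possibilities have been excluded, so $S_i$ is uniquely optimal. The equilibrium is strict, and it is robust because the matrix is nonsingular. Dividing payoffs by $r$ puts $f$ in the stated form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
If $\sigma\le1$, Proposition~\ref{prop:char} applies. Let $\sigma>1$, so that $d(t)=t^{1/\sigma}$. Fix $k\in(0,1/2)$ with $(1-k)^\sigma>1/2$. For small $\beta>0$, define types $t_j$ and $t_g$ by $a_j=1-k+\beta/2$ and $b_g=\beta$. Then $1-t_g=\beta^\sigma$ and $a_g=1-o(\beta)$.

Let type $0$ be a source. Player $j$ follows type $0$ and produces $(a_j,0)$. Player $g$ follows $j$ and produces $(k-\beta/2-o(\beta),\beta)$, which has size above $k$. Type $1$ follows $j$ and produces $k-\beta/2$. A fifth player, of type sufficiently close to $t_g$, follows $j$ and $g$ and produces almost nothing.

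The choices of types $0$ and $1$ are strictly optimal, since $x_g,y_g<k<a_j$. Player $g$ values the bundle of type $0$ at no more than $\beta\sigma/(\sigma-1)<k$. So her choice and that of the fifth player are strictly optimal too.

Player $j$ values the bundle of type $0$ at no less than $b_j$. As $\beta\to0$, this tends to $(1-(1-k)^\sigma)^{1/\sigma}>k$. Following $g$ instead would give a surplus of at most $\beta/2$. Following $g$ in addition would add at most $x_g+(1-t_j)\beta<k$.

The equilibrium is strict and its network is acyclic, so it persists at generic parameters. It is not a chain, because the middle contributor $j$ follows someone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Here $d(t)=t$, and we keep $k$ general. There are no mixers, so the description in the proof of Lemma~\ref{lem:chain} applies.

Suppose two contributors are linked. If there is no source, the contributors are an $x$-specialist $j$ and a $y$-specialist $l$ who follow each other. A player above $l$ values $z_j$ above $k$, by $x_j>k$ and (P3). A player below $l$ values $z_l$ at $y_l>k$. So everyone follows someone.

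Otherwise, by symmetry, an $x$-specialist $j$ follows the highest source $h$. Then $k<x_j=t_j-t_h\le b_h$. Every player below $h$ values $z_h$ above $k$, so there is no other source. There is no $y$-specialist either, since $h$ would follow her by (P2). Players between $h$ and $j$ value $z_h$ strictly more than $j$ does, and players above $j$ value $z_j$ at $x_j>k$. Again every other player follows someone.

Now suppose there are at least three contributors, so that all are sources. Let $t$ be the type of an inner one, and $t'>t$ that of another. Then $k\ge v(t,t')+1-t'\ge v(t,1)$, and likewise $k\ge v(1-t,1)$. Hence $2k\ge2v(1/2,1)=1+\ln2$.

A player $i$ who follows two sources lies between them. She receives $(X,Y)\ge\hat z_i$ with $X+Y=2$, so by concavity of the logarithm
\[
W_i(X,Y)=1+t_i\ln\frac X{t_i}+(1-t_i)\ln\frac Y{1-t_i}\le1+\ln2\le2k .
\]
The two sources are consecutive, so they are not the pair of types $0$ and $1$. They therefore supply a common good, and together they exceed her demand for it. Each bundle is thus worth strictly more alone than at the margin, where it is worth at least $k$. This gives $W_i(X,Y)>2k$, a contradiction.
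\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Lemma~\ref{lem:br} extends to any number of goods, and $d(1/3)>0$. Take $\tau_1>\tau_2>\tau_3$ close to $1/3$ with sum $1$, and put $d_\nu=d(\tau_\nu)$. Give the three players the cyclic shifts of $(\tau_1,\tau_2,\tau_3)$ as weights on the first three goods. With a suitable cyclic order, each player values the isolation demand of her successor at $k_+$ and that of her predecessor at $k_-$, where
\[
k_+=d_3+v(\tau_2,d_1)+v(\tau_3,d_2),\qquad k_-=d_2+d_3+v(\tau_3,d_1).
\]
We have $k_+-k_-=(\tau_2-\tau_3)(f(d_1)-f(d_2))>0$. Choose $k\in(k_-,k_+)$, which is close to $3d(1/3)$.

Suppose there is an equilibrium. A contributor produces at least $k$ in total, and at most her demand for each good. So she produces nearly $d(1/3)$ of each of the three goods. Her followers then produce almost nothing, and they are not contributors. Hence the set $K$ of players who follow nobody is nonempty and contains all contributors. Its members produce their isolation demands.

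If $K$ has two members, one of them values the other's bundle at $k_+>k$. If $K$ has a single member, her successor must follow her, but values her bundle at $k_-<k$. Both cases contradict equilibrium.

The inequalities are strict, so the argument survives small changes in $k$ and in the weights on all goods. Finally, let $f=\ln$, so that $k$ is close to $1$. A player who values only one good can obtain at most about $1/3$ of it from any link, so she follows nobody. The three original players value her bundle at no more than about $(1+\ln3)/3<k$. The added players are therefore isolated, and the argument is unchanged.
\end{proof}

\end{document}
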